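\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ut}{\underline{t}}

\title[The Fundamental Class and Smoothness]{The Fundamental Class and
Smoothness without the Cohen--Macaulay Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 14F10; Secondary: 13N05, 13D22, 14B05, 14B25}

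\begin{document}

\begin{abstract}
Let $\pi : X \to S$ be an equidimensional, generically smooth morphism of
relative dimension $n$, with $X$ reduced and $S$ regular and excellent.
The {\em fundamental class} is the natural map
$\cc : \Omega^{n}_{X/S} \to \omega_{X/S}$ from K\"ahler forms to regular
differential forms. Kunz and Waldi showed that on a Cohen--Macaulay variety
$\cc$ is surjective precisely at the smooth points.

We remove the Cohen--Macaulay hypothesis, by determining all points at which
$\cc$ is surjective, in every characteristic. When $X$ is normal, or only
satisfies $\mathrm{S}_{2}$, these are exactly the points where $\pi$ is smooth.
It even suffices that $\omega_{X/S}$ be integral over the K\"ahler forms.
For $n = 0$ this contains the purity of the branch locus. We also give a sharp
lower bound for the size of $\operatorname{Coker}(\cc)$ in terms of the
multiplicity.

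The main tool is a theorem on the poles of the complementary module of a finite
extension of a regular local ring, which we deduce from the existence of big
Cohen--Macaulay algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A variety $X$ of dimension $n$ has two natural sheaves of $n$-forms: the sheaf
$\Omega^{n}_{X}$ of K\"ahler forms and the dualizing sheaf $\omega_{X}$.
They are related by the fundamental class
$\cc : \Omega^{n}_{X} \to \omega_{X}$ (see \cite{EZ}, \cite{KW}), which is
bijective on the smooth locus. Kunz and Waldi \cite{KW} proved a converse:
if $X$ is Cohen--Macaulay, then $\cc$ fails to be surjective at every singular
point. Some hypothesis is needed, since $\cc$ is surjective for the union of two
planes meeting transversally in $\mathbf{A}^{4}$. This leaves the problem of
deciding whether normality is enough, and more generally of finding all points
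at which $\cc$ is surjective.

In this paper we solve the problem, for morphisms $\pi : X \to S$ to a regular
excellent base of any characteristic. We show that $\cc$ is surjective at a point
$x$ if and only if the geometric analytic branches of $X$ at $x$ are smooth over
$S$, any two of them meet in codimension at least $2$, and their tangent spaces
have linearly independent Pl\"ucker vectors. The first two conditions alone
characterize the points where $\omega_{X/S}$ is integral over the image of $\cc$
(Theorem \ref{thm:main}). Hence if $X$ satisfies Serre's condition
$\mathrm{S}_{2}$, then
\begin{equation} \label{eq:intro}
\operatorname{Supp} \operatorname{Coker}(\cc) =
\{ x \in X \mid \pi \text{ is not smooth at } x \}
\end{equation}
(Corollary \ref{cor:S2}). Flatness of $\pi$ is not assumed.
In particular, a normal variety over a perfect field is smooth as soon as
$\Omega^{n}_{X}$ maps onto its double dual (Corollary \ref{cor:normal}).
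There is also a quantitative statement: at an isolated normal singularity of
multiplicity $e$, over an algebraically closed field, the cokernel of $\cc$ has
length at least $e - 1$ (Theorem \ref{thm:length}).

Let us compare this with earlier work. The closest result is the theorem of
Kunz--Waldi quoted above. It was applied by Jamet \cite{Ja} to quotients by
reductive groups, which are Cohen--Macaulay. Examples of cotorsion of K\"ahler
differentials on cones are in \cite{GR}, and hypersurfaces are treated in
\cite{Gr}. Two cases of (\ref{eq:intro}) were known without a depth assumption.
For $X$ normal and $n = 0$ it amounts to the purity theorem of Zariski and Nagata
(\cite{SGA} Expos\'e X). For a normal variety on which $\Omega^{n}_{X}$ modulo
torsion is invertible, it is the statement that the Nash blowup of a singular
variety is not an isomorphism (\cite{No}, \cite{DN}). As far as I know the general
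normal case has been open since \cite{KW}, even over $\mathbb{C}$, though I have
not seen it recorded as a formal conjecture. Two other expected differential
criteria for smoothness, those of Berger and of Lipman--Zariski, were recently
disproved in \cite{Ga} and \cite{OA}.

The Cohen--Macaulay case can be settled by dividing by a system of parameters.
One then finds that at a singular point the image of $\cc$ lies in
$\m_{x} \omega_{X}$ (Remark \ref{rem:CM}). This stronger assertion is false for
normal threefolds (Example \ref{exa:cubic}), so a different argument is required.

We compare $\Omega^{n}_{X/S}$ and $\omega_{X/S}$ along valuations. A projection
with coordinates $\ut = (t_{1}, \ldots, t_{n})$ makes the complete local ring $R$
of $X$ finite over a regular local ring $A$. The regular forms are then
$R^{*} \dd \ut$, where $R^{*}$ is the complementary module. In Section 1 we prove
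that if $R \neq A$ is a domain and the residue field is algebraically closed, then
$R^{*}$ has a pole above {\em every} discrete valuation dominating $A$
(Theorem \ref{thm:key} and Corollary \ref{cor:key}). Section 2 reduces our problem
to this local situation. In Section 3 we show that for a generic projection there
is a valuation of $A$ above which no K\"ahler form has a pole relative to
$\dd \ut$. The two statements are combined in Sections 4 and 5.

The one deep result we use is the existence of big Cohen--Macaulay algebras, due to
Hochster--Huneke \cite{HH} and Andr\'e \cite{An}. The idea of letting such algebras
take the place of Kodaira type vanishing theorems comes from \cite{HH} and from
Smith \cite{Sm}, and was extended to mixed characteristic by Ma--Schwede \cite{MS}.
The behaviour of the trace on maximal ideals, which enters through formula
(\ref{eq:trace}), was used to prove purity results in \cite{CST}.

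\tableofcontents

\section{Poles of the Complementary Module}

In this section $A$ is a complete regular local ring, with maximal ideal $\m_{A}$,
fraction field $K$ and {\em algebraically closed} residue field $k$.
Let $R$ be a finite torsion free $A$-algebra such that $F := K \otimes_{A} R$ is a
product of separable field extensions of $K$. Write $e := \dim_{K} F$, and let
$\Tr : F \to K$ be the trace. The {\em complementary module} is
\[ R^{*} := \{ f \in F \mid \Tr(f R) \subset A \} . \]
The rule $f \mapsto \Tr(f \cdot -)$ identifies it with $\Hom_{A}(R, A)$.

Fix a discrete valuation ring $V \subset K$ dominating $A$, with uniformizer
$\varpi$ and residue field $l$. Let $W$ be the integral closure of $V$ in $F$, and
let $J$ be its Jacobson radical. Then $W$ is a free $V$-module of rank $e$ and a
finite product of principal ideal domains, and $J = \sqrt{\varpi W}$.

By a lattice we mean a finitely generated $V$-submodule $M \subset F$ which spans
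$F$ over $K$. Its dual is the lattice
$M^{\vee} := \{ f \in F \mid \Tr(f M) \subset V \}$, and $M^{\vee \vee} = M$.
Elements of $J$ act nilpotently on $W / \varpi W$, so $\Tr(J) \subset \varpi V$.
Therefore
\begin{equation} \label{eq:trace}
W \subset \varpi^{-1} J \subset W^{\vee} .
\end{equation}

\begin{thm} \label{thm:key}
If $R$ is a domain then $(V + J)^{\vee} \subset V \cdot R^{*}$.
\end{thm}

Before the proof we draw the consequence needed later.

\begin{cor} \label{cor:key}
If $R$ is a domain, then the $V$-module $(V R^{*} + W) / W$ needs at least $e - 1$
generators. In particular $R^{*} \subset W$ implies $R = A$.
\end{cor}

\begin{proof}
The minimal number of generators of a $V$-module of finite length is the dimension
of its socle, so it cannot increase on passing to a submodule.
By the theorem our module contains $(V + J)^{\vee} / W$. The trace pairing with
values in $K / V$ makes the latter dual to $W^{\vee} / (V + J)$, so these two
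modules are isomorphic. According to (\ref{eq:trace}), $W^{\vee} / (V + J)$ contains
$\varpi^{-1} J / (V + J)$. This is an $l$-vector space of dimension $e - 1$, because
$\varpi^{-1} J / J$ has dimension $e$ and $(V + J) / J \cong l$.

If $R^{*} \subset W$ we get $e = 1$, and then $R = A$ since $A$ is normal.
\end{proof}

We shall use big Cohen--Macaulay algebras in the following form.

\begin{thm} \label{thm:big} \textup{(Hochster--Huneke, Andr\'e)}\
If $R$ is a domain, finite over $A$ and containing it, then there is an $R$-algebra
which is faithfully flat over $A$.
\end{thm}

\begin{proof}
The complete local domain $R$ has a balanced big Cohen--Macaulay algebra. This is
proved in \cite{HH} when $R$ contains a field, and in \cite{An} in general.
Such an algebra is also balanced big Cohen--Macaulay over the regular ring $A$, and
hence faithfully flat over it (\cite{HH} \S 6.7).
\end{proof}

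\begin{lem} \label{lem:B}
If $R$ is a domain, there is a ring homomorphism $\iota : R \to B$ with these
properties:
\begin{enumerate}
\item[(i)] $B$ is flat over $A$.
\item[(ii)] $\mathfrak{n} := \sqrt{\m_{A} B}$ is a maximal ideal of $B$.
\item[(iii)] There is an $A$-linear map $\theta : B \to A$ with $\theta(1) = 1$.
\item[(iv)] There are finitely many $\phi_{j} \in \Hom_{A}(R, A)$ and $b_{j} \in B$
such that $\iota(f) = \sum_{j} \phi_{j}(f) b_{j}$ for all $f \in R$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the algebra of Theorem \ref{thm:big} and localize it at a prime which is minimal
over the extension of $\m_{A}$. The result $B$ satisfies (i) and (ii), so it is
still faithfully flat over $A$.

Let $E$ be an injective hull of $k$ over $A$. By faithful flatness
$E \to B \otimes_{A} E$ is injective. Apply $\Hom_{A}(-, E)$, and recall that
$\Hom_{A}(E, E) = A$ because $A$ is complete. We find that evaluation at $1$ is a
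surjection $\Hom_{A}(B, A) \to A$. This gives (iii).

By Lazard's theorem $B$ is a filtered colimit of finite free $A$-modules. Since $R$
is a finitely presented $A$-module, the $A$-linear map $\iota$ factors through one
of them. This gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:key}}]
Let $P := (V R^{*})^{\vee}$. By lattice duality we have to show that
$P \subset V + J$. Extend $\iota$, $\theta$ and the elements of $\Hom_{A}(R, A)$
to $K$-linear maps. Then
\[ P = \{ f \in F \mid \phi(f) \in V \text{ for all } \phi \in \Hom_{A}(R, A) \} . \]
Since $B$ is flat, $B_{V} := V \otimes_{A} B$ is a subring of $K \otimes_{A} B$.
Define
\[ D := \{ f \in F \mid \iota(f) \in B_{V} \} . \]
It is a $V$-subalgebra of the field $F$, and it contains $V R$.

\medskip \noindent Step 1.\
The formula in Lemma \ref{lem:B}(iv) holds for all $f \in F$. For $f \in P$ its
coefficients $\phi_{j}(f)$ lie in $V$. Hence $P \subset D$.

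\medskip \noindent Step 2.\
The $K$-linear map $\theta \iota : F \to K$ sends $1$ to $1$, so it equals
$\Tr(\gamma \cdot -)$ for some nonzero $\gamma \in F$. It sends $D$ into $V$.
As $D$ is stable under multiplication by $V R$, we get
$\gamma D \subset (V R)^{\vee}$. Thus $D \cong \gamma D$ is a finite $V$-module,
and so $D \subset W$.

\medskip \noindent Step 3.\
Let $\kappa := B / \mathfrak{n}$, and consider the $V$-algebra homomorphism
\[ \rho : D \xrightarrow{\iota} B_{V} / \varpi B_{V} =
l \otimes_{k} (B / \m_{A} B) \longrightarrow l \otimes_{k} \kappa . \]
By Step 2 its image $l'$ is a finite $l$-algebra. If $\bar{l}$ is an algebraic
closure of $l$, then $\bar{l} \otimes_{l} l'$ is a subring of
$\bar{l} \otimes_{k} \kappa$. The latter is a domain, because $k$ is algebraically
closed. A domain finite over $\bar{l}$ equals $\bar{l}$, and we conclude that
$l' = l$.

So every $f \in D$ is a sum $v + f_{0}$ with $v \in V$ and $\rho(f_{0}) = 0$.
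By Lemma \ref{lem:B}(ii) the kernel of the second arrow in $\rho$ consists of
nilpotent elements. Hence $\iota(f_{0}^{j}) \in \varpi B_{V}$ for some $j$, which
means that $f_{0}^{j} \in \varpi D \subset \varpi W$. Therefore $f_{0} \in J$, and
$P \subset D \subset V + J$.
\end{proof}

\section{Regular Differentials and Geometric Branches}

From now on $S$ is a regular excellent scheme, $X$ is a reduced scheme, and
$\pi : X \to S$ is a finite type morphism which is smooth at the generic points of
$X$. We assume $\pi$ is equidimensional of dimension $n$: every irreducible component
of $X$ dominates a component of $S$, and the nonempty fibers have pure dimension $n$.

Let $\omega_{X/S}$ be the sheaf of regular differential $n$-forms of Kunz--Waldi.
It is a coherent subsheaf of the sheaf of meromorphic relative $n$-forms.
It coincides with the relative dualizing sheaf $\mathrm{H}^{-n} \pi^{!} \OO_{S}$;
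see \cite{HS}, or \cite{Ye} Sections 7--8 for $X$ integral.
We use these facts from \cite{KW} \S\S 3--5.
\begin{enumerate}
\item[(D1)] Let $\Spec A' \subset \mathbf{A}^{n}_{S}$ be a connected affine open set,
with coordinates $\ut = (t_{1}, \ldots, t_{n})$. Let $B'$ be a finite, torsion free,
generically \'etale $A'$-algebra, and let $U$ be an open $S$-subscheme of both $X$
and $\Spec B'$. Then $\omega_{X/S}|_{U}$ is the restriction of the sheaf associated
to $B'^{*} \dd \ut$. Here $B'^{*}$ is the complementary module and
$\dd \ut := \dd t_{1} \wedge \cdots \wedge \dd t_{n}$.
\item[(D2)] The formation of $\omega_{X/S}$ commutes with flat base change.
\item[(D3)] Every K\"ahler $n$-form is regular.
\end{enumerate}
Fact (D3) is in \cite{KW} for flat morphisms, and the general case follows.
Indeed, $\omega_{X/S}$ is locally given by a reflexive module over a ring $A'$ as
above, so regularity of a form can be tested over the height one primes of $A'$.
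These lie over points of codimension $\leq 1$ in $S$, where flatness is automatic.

By (D3) we have the {\em fundamental class}
$\cc : \Omega^{n}_{X/S} \to \omega_{X/S}$. Its image $\mathcal{N}$ is
$\Omega^{n}_{X/S}$ modulo torsion.

\begin{dfn} \label{dfn:int}
We say that $\cc$ is {\em integral} at $x \in X$ if
$\mathcal{N}_{x} \cdot \omega_{X/S, x}^{j} = \omega_{X/S, x}^{j+1}$ for some
$j \geq 0$. The products are those of fractional ideals, formed after choosing a basis
of the module of meromorphic $n$-forms.
\end{dfn}

This says that all regular forms are integrally dependent on the K\"ahler forms.
The case $j = 0$ is surjectivity of $\cc$.

Next we pass to a complete local ring with algebraically closed residue field.
Fix $x \in X$, let $s := \pi(x)$, and let $k$ be an algebraic closure of $k(x)$.
By \cite{EGA} $0_{\mathrm{III}}$ 10.3.1 there is a complete noetherian local ring $L$,
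flat over $\OO_{S, s}$, with maximal ideal $\rr = \m_{s} L$ and residue field $k$.
It is regular. The point $x$ determines a $k$-point $x'$ in the closed fiber of
$X' := X \times_{S} \Spec L$.

The morphism $X' \to X$ is flat, so the associated points of $X'$ lie over generic
points of $X$, and there $X'$ is smooth over $L$. It follows that $X' \to \Spec L$
satisfies our standing assumptions.

\begin{dfn} \label{dfn:R}
Let $R := \widehat{\OO}_{X', x'}$, with maximal ideal $\m$ and minimal primes
$\p_{1}, \ldots, \p_{b}$. The domains $R_{i} := R / \p_{i}$ are the
{\em geometric branches} of $X$ at $x$.
\end{dfn}

Since $X'$ is excellent, $R$ is reduced. Its total ring of fractions is
$F = \prod F_{i}$, where $F_{i}$ is the fraction field of $R_{i}$. The $F$-module
$\Omega_{F} := F \otimes \Omega^{n}_{X/S, x}$ is free of rank $1$, and it contains
\[ N := R \otimes \mathcal{N}_{x} \ \subset \ \omega := R \otimes \omega_{X/S, x} , \]
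the tensor products being over $\OO_{X, x}$. As $\OO_{X, x} \to R$ is faithfully flat,
$\cc$ is surjective at $x$ iff $N = \omega$, and it is integral at $x$ iff
$N \omega^{j} = \omega^{j+1}$ for some $j$. We put $d := \dim L + n$, and keep all
this notation for the rest of the paper.

\begin{lem} \label{lem:proj}
Let $\ut = (t_{1}, \ldots, t_{n})$ be elements of $\OO_{X', x'}$ which form a system
of parameters of $R / \rr R$. Let $A := L[[\ut]]$, with fraction field $K$.
\begin{enumerate}
\item $R$ is finite and torsion free over $A$. Hence $F = K \otimes_{A} R$, and
$\dim R_{i} = d$ for all $i$.
\item If $\dd \ut$ is a basis of $\Omega_{F}$, then each $F_{i}$ is separable over
$K$, and $\omega = R^{*} \dd \ut$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an affine neighborhood $U$ of $x'$, all of whose components pass through $x'$,
on which $\ut$ defines a quasi-finite morphism $g : U \to \mathbf{A}^{n}_{L}$.
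The generic fiber over $L$ of each component has dimension $n$, so each component
dominates $\mathbf{A}^{n}_{L}$. By Zariski's Main Theorem $U$ is open in $\Spec B'$,
for some finite $L[\ut]$-subalgebra $B' \subset \Gamma(U, \OO_{U})$. Being torsion
free, $B'$ embeds in a finite free $L[\ut]$-module. Since $R$ is a direct factor of
$A \otimes_{L[\ut]} B'$, we get part 1.

Under the assumption of part 2, $g$ is \'etale at the generic points of $U$.
Now use (D1) and (D2), and the fact that complementary modules are compatible with
flat base change and with finite products of rings.
\end{proof}

\section{Generic Projections}

In this section we choose $\ut$ and a valuation so that K\"ahler forms have no poles
relative to $\dd \ut$. The valuation depends on $\ut$, but its extensions to the
fields $F_{i}$ will belong to a finite set which does not.

Let $y_{1}, \ldots, y_{h}$ generate the maximal ideal of $\OO_{X', x'}$.
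Then $N$ is generated over $R$ by the forms
$\dd y_{I} = \dd y_{i_{1}} \wedge \cdots \wedge \dd y_{i_{n}}$, where
$I = \{ i_{1} < \cdots < i_{n} \}$. Given an $n \times h$ matrix $\lambda$ with
entries in $L$, let $t_{i} := \sum_{j} \lambda_{ij} y_{j}$. We say a statement holds
for {\em generic} $\ut$ if it holds whenever the reduction $\bar{\lambda}$ of
$\lambda$ modulo $\rr$ lies in a suitable nonempty Zariski open subset of $k^{nh}$.

\begin{prop} \label{prop:gen}
Assume $d \geq 1$. For generic $\ut$ the following hold.
\begin{enumerate}
\item[(i)] $\ut$ generates a reduction of the maximal ideal of $R / \rr R$.
\item[(ii)] $\dd \ut$ is a basis of $\Omega_{F}$.
\item[(iii)] There is a discrete valuation ring $V \subset K$ dominating
$A = L[[\ut]]$, whose integral closure $W$ in $F$ satisfies $N \subset W \dd \ut$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1.\
The associated graded ring $G$ of $R / \rr R$ has dimension $n$, and $k$ is infinite.
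So $G$ has a system of parameters consisting of $n$ linear forms, and they generate
$G_{a}$ for some $a \geq 1$. Fix this $a$. The condition $G_{a} = \sum t_{i} G_{a-1}$
is open in $\bar{\lambda}$. By Nakayama's Lemma it gives, for generic $\ut$,
\begin{equation} \label{eq:red}
\m^{a} \subset (\ut) \m^{a-1} + \rr R .
\end{equation}
This proves (i).

\medskip \noindent Step 2.\
Let $\mathfrak{a} := \rr R + \m^{a}$, an $\m$-primary ideal independent of $\ut$.
Let $Y_{i}$ be the blowup of $\mathfrak{a} R_{i}$ in $\Spec R_{i}$. Its closed fiber
$Z_{i}$ is a nonempty projective $k$-scheme of dimension $\leq d - 1$, and it is the
support of a Cartier divisor. So the local ring of $Y_{i}$ at a generic point of
$Z_{i}$ is a one dimensional noetherian domain. By the Krull--Akizuki Theorem it is
dominated by finitely many valuation rings of $F_{i}$, and by at least one.
Let $\Sigma_{i}$ be the finite nonempty set of all valuation rings obtained in this way.

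Take $O \in \Sigma_{i}$. It dominates $R_{i}$, so its residue field contains $k$.
The $O$-module generated by the image of $N$ in $F_{i} \otimes_{F} \Omega_{F}$ is free
of rank $1$, with basis $\dd y_{I_{0}}$ for some $I_{0}$. Write
$\dd y_{I} = g_{I} \, \dd y_{I_{0}}$ with $g_{I} \in O$. Then
\[ \dd \ut = \Big( \sum_{I} \det(\lambda_{I}) g_{I} \Big) \dd y_{I_{0}} . \]
The residue of the coefficient is a polynomial function of $\bar{\lambda}$, with
coefficients in the residue field of $O$. It takes the value $1$ when $\ut$ consists
of the $y_{j}$ with $j \in I_{0}$. Hence it is nonzero on a nonempty open subset of
$k^{nh}$. There are finitely many $O$, so for generic $\ut$:
\begin{equation} \label{eq:min}
O \cdot N = O \cdot \dd \ut \quad \text{for all } i \text{ and all }
O \in \Sigma_{i} .
\end{equation}
In particular (ii) holds.

\medskip \noindent Step 3.\
Fix $\ut$ satisfying (\ref{eq:red}) and (\ref{eq:min}). Lemma \ref{lem:proj} applies
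to it. The ring $A$ is finite over the regular local ring
$A_{0} := L[[t_{1}^{a}, \ldots, t_{n}^{a}]]$. Let $z_{1}, \ldots, z_{d}$ be the regular
system of parameters of $A_{0}$ made of a regular system of parameters of $L$ and the
$t_{j}^{a}$. Note that all $z_{j}$ lie in $\mathfrak{a}$.

Let $V_{0}$ be the valuation ring of the order function of $A_{0}$. The $z_{j}$ have
equal value, and the residues of $z_{2} / z_{1}, \ldots, z_{d} / z_{1}$ are
algebraically independent over $k$. Let $V$ be any extension of $V_{0}$ to $K$.
It is a discrete valuation ring dominating $A$.

We claim that every extension $O$ of $V$ to $F_{i}$ belongs to $\Sigma_{i}$.
As $R_{i}$ is local and integral over $A$, it is dominated by $O$. Let $w$ be the real
valuation of $O$, scaled so that $w(z_{j}) = a$. Thus $w(t_{j}) = 1$. Let $\mu$ be the
least value of $w$ on $\m R_{i}$. From (\ref{eq:red}) we get
\[ a \mu \geq \min \{ 1 + (a - 1) \mu , \ a \} , \]
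and so $\mu \geq 1$. Therefore $\mathfrak{a} O = z_{1} O$, and the center $\xi$ of $O$
on $Y_{i}$ lies in the chart $\Spec R_{i}[\mathfrak{a} / z_{1}]$. The functions
$z_{j} / z_{1}$ are regular on this chart, so
$\operatorname{tr.deg}_{k} k(\xi) \geq d - 1$. Since $\xi \in Z_{i}$, it is a generic
point of $Z_{i}$. This proves the claim.

Finally $W = \prod W_{i}$, where $W_{i}$ is the intersection of the extensions of $V$
to $F_{i}$. So (iii) follows from the claim and (\ref{eq:min}).
\end{proof}

\section{The Smoothness Criterion}

Let $T$ be the Zariski tangent space of the geometric fiber, namely the $k$-dual of
$\m / (\m^{2} + \rr R)$. Let $T_{i} \subset T$ be the tangent space of
$R_{i} / \rr R_{i}$. Here is the main result of the paper.

\begin{thm} \label{thm:main}
Let $S$ be a regular excellent scheme, $X$ a reduced scheme, and $\pi : X \to S$ a
finite type, generically smooth morphism, equidimensional of dimension $n$.
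Consider the following conditions on the geometric branches of $X$ at a point $x$.
\begin{enumerate}
\item[(a)] Each $R_{i}$ is isomorphic, as an $L$-algebra, to a power series ring in
$n$ variables over $L$.
\item[(b)] $\dim R / (\p_{i} + \p_{j}) \leq d - 2$ for all $i \neq j$.
\item[(c)] The subspaces $\bigwedge^{n} T_{i} \subset \bigwedge^{n} T$ are linearly
independent.
\end{enumerate}
Then:
\begin{enumerate}
\item $\cc$ is integral at $x$ iff \textup{(a)} and \textup{(b)} hold.
\item $\cc$ is surjective at $x$ iff \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
If $d = 0$ then $R = L = k$ and all the conditions hold. So assume $d \geq 1$, and
choose $\ut$, $V$ and $W$ as in Proposition \ref{prop:gen}. We identify $\Omega_{F}$
with $F$ using the basis $\dd \ut$. By that proposition and Lemma \ref{lem:proj},
\[ R \subset N \subset W , \qquad \omega = R^{*} . \]
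For $f \in F_{i} \subset F$ one has $\Tr(f R) = \Tr_{F_{i} / K}(f R_{i})$. Therefore
\begin{equation} \label{eq:branches}
\prod\nolimits_{i} R_{i}^{*} \subset R^{*} .
\end{equation}

\medskip \noindent Step 1.\
Suppose $\cc$ is integral at $x$, say $N \omega^{j} = \omega^{j+1}$. Since
$N \subset W$ we get $(W R^{*})^{j+1} \subset (W R^{*})^{j}$. But $W$ is a product of
principal ideal domains, so $W R^{*}$ is an invertible fractional ideal. It follows
that $R^{*} \subset W$. By (\ref{eq:branches}) we have $R_{i}^{*} \subset W_{i}$, and
Corollary \ref{cor:key} gives $R_{i} = A$ for all $i$. Thus (a) holds.

\medskip \noindent Step 2.\
From here on assume (a). Write $R_{i} = L[[u_{1}, \ldots, u_{n}]]$. By (\ref{eq:red})
the linear parts of $t_{1}, \ldots, t_{n}$ in $k[u_{1}, \ldots, u_{n}]$ generate an
ideal containing all forms of degree $a$. So they are linearly independent, and
$A \to R_{i}$ is bijective. We can now regard $R$ as a subring of
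$A^{b} \subset K^{b} = F$.

Each $\partial / \partial t_{j}$ induces an $L$-derivation
$\OO_{X', x'} \to R_{i} = A$. Hence on the $i$-th branch $\dd y_{I}$ equals $\dd \ut$
times the Jacobian determinant of $y_{I}$ with respect to $\ut$, which lies in $A$.
Together with (\ref{eq:branches}) this gives
\[ R \subset N \subset A^{b} \subset R^{*} . \]

\medskip \noindent Step 3.\
We show that (b) is equivalent to $R^{*} = A^{b}$. Condition (b) says that for each
height one prime $\mathfrak{q} \subset A$ the ideals $\p_{i} R_{\mathfrak{q}}$ are
pairwise comaximal, that is $R_{\mathfrak{q}} = A_{\mathfrak{q}}^{b}$. By duality over
the discrete valuation ring $A_{\mathfrak{q}}$ this is the same as
$R^{*}_{\mathfrak{q}} = A_{\mathfrak{q}}^{b}$. And the reflexive $A$-modules $R^{*}$
and $A^{b}$ are the intersections of their localizations at height one primes.

Integrality is also equivalent to $R^{*} = A^{b}$. Indeed if $\omega = A^{b}$ then
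$N \omega = \omega^{2}$. Conversely suppose $N \omega^{j} = \omega^{j+1}$, and let
$M_{i} \subset K$ be the $i$-th projection of $R^{*}$. It is a nonzero finitely
generated $A$-module, and $M_{i} \cdot M_{i}^{j} \subset M_{i}^{j}$ because
$N \subset A^{b}$. So the elements of $M_{i}$ are integral over $A$, and
$M_{i} \subset A$. Thus $R^{*} = A^{b}$. Part 1 is proved.

\medskip \noindent Step 4.\
A surjective $\cc$ is integral, so for part 2 we may assume (a) and (b). Then
$\omega = \bigoplus_{i} R_{i} \, \dd \ut$, and by Step 2 the $i$-th component of $\cc$
is restriction of forms to the $i$-th branch. Modulo $\m$ it becomes the restriction
map
\[ \bigwedge\nolimits^{n} T^{*} \to
\bigoplus\nolimits_{i} \bigwedge\nolimits^{n} T_{i}^{*} , \]
where the stars denote $k$-duals. By Nakayama's Lemma $N = \omega$ iff this map is
surjective. Dualizing gives (c).
\end{proof}

\begin{cor} \label{cor:S2}
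In the situation of the theorem, suppose that $\OO_{X, x}$ satisfies
$\mathrm{S}_{2}$, or that $X$ has only one geometric branch at $x$.
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ is smooth at $x$.
\item[(ii)] $\cc$ is surjective at $x$.
\item[(iii)] $\cc$ is integral at $x$.
\end{enumerate}
\end{cor}

\begin{proof}
If (i) holds then $R$ is a power series ring over $L$, and the theorem gives (ii).
Trivially (ii) implies (iii). Now assume (iii), so that (a) and (b) hold.

Suppose $\OO_{X, x}$ satisfies $\mathrm{S}_{2}$. The morphism $\Spec L \to S$ is a flat
morphism of regular schemes, so its fibers are Cohen--Macaulay. The fibers of
$X' \to X$ arise from them by finitely generated field extensions, so they are
Cohen--Macaulay too. The formal fibers of $\OO_{X', x'}$ are regular. Hence $R$
satisfies $\mathrm{S}_{2}$ (\cite{Ma} Theorem 23.9). By Hartshorne's connectedness
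theorem \cite{Ha}, $\Spec R$ stays connected when a closed subset of codimension
$\geq 2$ is removed. So (b) forces $b = 1$.

In both cases $R$ is a domain, and by (a) it is a power series ring over $L$.
Thus $X' \to \Spec L$ is smooth at $x'$. By flat descent (\cite{EGA} IV 17.7.1),
$\pi$ is smooth at $x$.
\end{proof}

\begin{cor} \label{cor:normal}
Let $X$ be a normal variety of dimension $n$ over a perfect field. Then the cokernel of
$\Omega^{n}_{X} \to (\Omega^{n}_{X})^{**}$ is supported exactly on the singular locus.
In particular if $\Omega^{n}_{X}$ modulo torsion is reflexive, then $X$ is smooth.
\end{cor}

\begin{proof}
The sheaf $\omega_{X}$ is reflexive, and it agrees with $\Omega^{n}_{X}$ on the smooth
locus, whose complement has codimension $\geq 2$. So the map in question is $\cc$.
\end{proof}

\begin{exa}
Let $X \subset \mathbf{A}^{4}_{k}$ be a union of $b$ planes through the origin, any two
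of which meet only there. Then $\cc$ is integral everywhere. For $b = 2$ it is
surjective. For $b \geq 7$ it is not, since $\bigwedge^{2} k^{4}$ has dimension $6$.
\end{exa}

\begin{rem}
Take $n = 0$, and let $X$ be normal and \'etale over $S$ in codimension $1$. Then
$\omega_{X/S} = \OO_{X}$, and Corollary \ref{cor:S2} says that $\pi$ is \'etale.
This is the Zariski--Nagata theorem, which was not invoked in our proof. The same case
shows that the regularity of $S$ cannot be weakened to normality: the complementary
module of $\mathbb{C}[u, v]$ over $\mathbb{C}[u^{2}, uv, v^{2}]$ is $\mathbb{C}[u, v]$
itself, yet the extension is ramified.
\end{rem}

\section{The Size of the Cokernel}

In Section 4 only the last assertion of Corollary \ref{cor:key} was used. Its full
strength gives a lower bound for $Q := \omega / N$, the completed cokernel of $\cc$.

\begin{thm} \label{thm:length}
Assume $d \geq 1$. Let $\ut$ be generic, let $e$ be the rank of $R$ over
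$A = L[[\ut]]$, and let $b$ be the number of geometric branches at $x$. Then
\[ \dim_{k} Q / \m_{A} Q \geq e - b . \]
Equality holds if $R$ is a Cohen--Macaulay domain and $e$ is invertible in $k$.

When $S$ is the spectrum of an algebraically closed field and $x$ is a closed point,
$e$ is the multiplicity of $X$ at $x$. If moreover $x$ is an isolated normal
singularity, then $\operatorname{Coker}(\cc)_{x}$ has length at least $e - 1$.
\end{thm}

\begin{proof}
Use the notation of the proof of Theorem \ref{thm:main}, and let
$e_{i} := [F_{i} : K]$, so that $e = \sum e_{i}$. Since $N \subset W$, the $V$-module
$M := (V R^{*} + W) / W$ is a quotient of $V \otimes_{A} Q$. So it is generated by
$\dim_{k} Q / \m_{A} Q$ elements. By (\ref{eq:branches}), $M$ contains
$\bigoplus_{i} (V R_{i}^{*} + W_{i}) / W_{i}$. According to Corollary \ref{cor:key} the
socle of this module has dimension at least $\sum (e_{i} - 1) = e - b$. The inequality
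follows.

If $R$ is Cohen--Macaulay then $R^{*}$ is a free $A$-module of rank $e$. If also
$\Tr(1) = e$ is a unit, then $1 \in N$ is part of a basis of $R^{*}$. So $Q$ is
generated over $A$ by $e - 1$ elements, and we have equality when $b = 1$.

Over an algebraically closed field $R = \widehat{\OO}_{X, x}$, and $\ut$ generates a
reduction of $\m$. Hence the rank of $R$ over $k[[\ut]]$ is the multiplicity
(\cite{Ma} \S 14). If $X$ is normal at $x$ then so is $R$, and $b = 1$.
\end{proof}

We end by explaining what is special about the Cohen--Macaulay case.

\begin{rem} \label{rem:CM}
Suppose $R$ is Cohen--Macaulay and $R \neq A$. Then $R$ is free over $A$, and
$\omega / \m_{A} \omega \cong \Hom_{k}(R / \m_{A} R, k)$. Since $N \subset W$ and
$\m \subset J$, formula (\ref{eq:trace}) gives
$\Tr(N \m) \subset A \cap \varpi V = \m_{A}$. So $N$ maps into the socle of
$\omega / \m_{A} \omega$. This socle is simple and the module has length $e > 1$, so
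the socle lies in $\m \cdot (\omega / \m_{A} \omega)$. Therefore $N \subset \m \omega$.
This recovers the theorem of Kunz--Waldi without using Theorem \ref{thm:key}.
\end{rem}

\begin{exa} \label{exa:cubic}
At a normal singular point a K\"ahler form can be a minimal generator of $\omega_{X}$.
Let $C \subset \mathbf{P}^{2}_{\mathbb{C}}$ be a smooth cubic, and let $Y$ be the
surface of pairs $(p, \ell)$, where $\ell$ is a line and $p \in C \cap \ell$.
The projection $f$ from $Y$ to the dual plane is finite and flat of degree $3$, so
$f_{*} \OO_{Y} = \OO \oplus \mathcal{E}$ with $\mathcal{E}$ locally free of rank $2$.
As $Y$ is a $\mathbf{P}^{1}$-bundle over $C$, we have
$\mathrm{H}^{1}(\mathcal{E}) = \mathrm{H}^{1}(Y, \OO_{Y}) \neq 0$. Hence $\mathcal{E}$
is not a sum of line bundles, and so it has no line bundle as a direct summand.

The graded ring $G := \bigoplus_{j \geq 0} \Gamma(Y, f^{*} \OO(j))$ is a normal domain
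of dimension $3$ which is not Cohen--Macaulay. Over
$P := \mathbb{C}[t_{1}, t_{2}, t_{3}]$ it decomposes as $G = P \oplus E$, where $E$
lives in positive degrees and has no graded free summand. Thus every $P$-linear map
$G \to P$ sends $G_{+} = P_{+} \oplus E$ into $P_{+}$. It follows that every element of
$G_{+} \cdot \Hom_{P}(G, P)$ sends $1$ into $P_{+}$. But $\Tr(1) = 3$. So at the vertex
$x$ of $X := \Spec G$ the K\"ahler form $\dd t_{1} \wedge \dd t_{2} \wedge \dd t_{3}$
does not lie in $\m_{x} \omega_{X, x}$.
\end{exa}

\end{document}
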